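\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{hyperref}
\newcommand{\Rel}{\mathbf{R}_{\to}}
\newcommand{\RQ}{\mathbf{R}_{\to,\forall}}
\newcommand{\RQA}{\mathbf{R}_{\to,\wedge,\forall}}
\newcommand{\F}[1]{\mathbf{F}_{\!#1}}
\newcommand{\HAck}{\textsc{HAck}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\op}[1]{\mathsf{#1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}

\begin{document}
\title[Relevant Implication with Positive Quantifiers]{Relevant
  Implication with Positive Quantifiers is Hyper-Ackermann-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
  Implicational relevance logic remains decidable when universal
  quantifiers are allowed in positive positions, but becomes complete
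  for hyper-Ackermannian time.  With conjunction, quantifier depth $k$
  is complete for the fast-growing class $\F{\omega^{k+1}}$.  One
  negative quantifier suffices for undecidability, and we determine
  exactly which patterns of quantifier nesting are decidable.
\end{abstract}
\maketitle

\section{Introduction}
In relevance logic~\cite{AB}, a proof of $A\to B$ has to make use of
its hypothesis $A$.  For propositional formul\ae, the cost of this
discipline is well understood.  The implicational fragment $\Rel$ was
shown decidable by Kripke~\cite{Kri} and \textsc{2-ExpTime}-complete
by Schmitz~\cite{SchR}.  Urquhart proved that adding conjunction makes
the problem Ackermann-complete~\cite{Urq99}, and that the full logic
$\mathbf R$ is undecidable~\cite{Urq84}.

Unrestricted quantification also leads to
undecidability~\cite{Mey,KO}, which raises the classical question of
which uses of quantifiers are decidable.  In logics without prenex
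forms, this question is organised by the polarity of quantifiers.  For
intuitionistic logic, Mints~\cite{Min} proved in 1968 that the
\emph{positive} fragment, where quantifiers only ever introduce
eigenvariables, is decidable; see also~\cite{DJ}.  That fragment is
hard for co-\textsc{2-NExpTime}~\cite{SUW}, and mixing the two
polarities is undecidable~\cite{SUZ}.  We know of no counterpart of
Mints' theorem for relevant implication, and neither of the classical
arguments provides one.  The intuitionistic argument ignores how many
copies of a hypothesis are present, which relevance forbids.  Kripke's
argument needs a finite stock of formul\ae, which eigenvariables
destroy.

In this paper, we prove that the positive fragment of quantified
relevant implication $\RQ$ is decidable, and that it is complete for
the hyper-Ackermannian class $\HAck=\F{\omega^\omega}$.  In
particular, it has no multiply-recursive decision procedure.  In more
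detail:
\begin{itemize}
\item Section~\ref{sec-up} extends Kripke's argument by letting
  contraction work together with the identification of
  eigenvariables.  Dickson's Lemma is replaced by a bound on bad
  sequences of trees under surjective homomorphisms
  (Theorem~\ref{th-up}).
\item Section~\ref{sec-low} gives the matching lower bound
  (Theorem~\ref{th-low}).  The difficulty is that the logic cannot
  test two names for inequality, so a simulated machine can never be
  sure that a memory cell is fresh.  We compute in a well-order where
  every collision between cells makes the stored value smaller.
\item Section~\ref{sec-ext} shows that, with conjunction, positive
  quantifier depth $k$ is $\F{\omega^{k+1}}$-complete for every $k$
  (Theorem~\ref{th-conj}); Urquhart's theorem is the case $k=0$.  It
  also shows that inhabitation of positive types in the polymorphic
  $\lambda I$-calculus is \HAck-complete (Theorem~\ref{th-poly}), and
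  classifies all sets of quantifier patterns as decidable or
  undecidable (Theorem~\ref{th-class}).
\end{itemize}
We begin with the logic, and introduce the machine model in
Section~\ref{sec-mach}.

\section{The Quantified Fragment $\RQ$}\label{sec-logic}
\subsection{A Sequent Calculus}
Formul\ae\ are given by
\[ A ::= P(x_1,\dots,x_n)\mid A\to A\mid\forall x\,A \]
with $n\geq0$, and are taken up to renaming of bound variables.  The
only terms are variables.  Implication associates to the right, and
for a list $\Gamma=A_1,\dots,A_n$ we write $\Gamma\to B$ for
$A_1\to\cdots\to A_n\to B$.  Antecedents of sequents are multisets.
The logic $\RQ$ is defined by the usual cut-free calculus:
\begin{gather*}
  \frac{}{A\vdash A}\,(\op{Id})\qquad
  \frac{\Gamma\vdash A\quad\Delta,B\vdash C}
       {\Gamma,\Delta,A\to B\vdash C}\,(\to_{\op L})\qquad
  \frac{\Gamma,A\vdash B}{\Gamma\vdash A\to B}\,(\to_{\op R})\\[.5em]
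  \frac{\Gamma,A,A\vdash B}{\Gamma,A\vdash B}\,(\op C)\qquad
  \frac{\Gamma,A[y/x]\vdash B}{\Gamma,\forall x\,A\vdash B}\,
  (\forall_{\op L})\qquad
  \frac{\Gamma\vdash A[y/x]}{\Gamma\vdash\forall x\,A}\,
  (\forall_{\op R})
\end{gather*}
In $(\forall_{\op R})$, the \emph{eigenvariable} $y$ is not free in
the conclusion.  The logic $\RQA$ has in addition the rules
\[
  \frac{\Gamma,A_i\vdash B}{\Gamma,A_1\wedge A_2\vdash B}\,
  (\wedge_{\op L})\qquad
  \frac{\Gamma\vdash A\quad\Gamma\vdash B}{\Gamma\vdash A\wedge B}\,
  (\wedge_{\op R})
\]
The \emph{provability} problem asks whether $\vdash F$ has a proof,
for a given sentence $F$.

\subsection{Quantifier Patterns}
A subformula occurrence is \emph{positive} if it lies in the
antecedents of an even number of implications, and \emph{negative}
otherwise.  The \emph{pattern} of a quantifier occurrence is the word
over $\{+,-\}$ listing the signs of the quantifiers that enclose it,
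outermost first, followed by its own sign.  The \emph{depth} of a
sentence is the greatest length of its patterns.  A sentence is
\emph{positive} if all its patterns are in $+^*$, and \emph{tame} if
they are all in $+^*\cup\{-\}$.

For instance, $((\forall x\,A)\to q)\to q$ is positive when $A$ is
quantifier-free.  Contraction allows its hypothesis to be used any
number of times, and each use creates a new eigenvariable.

\subsection{Fast-Growing Complexity}
We follow~\cite{SchH}.  Ordinals below $\varepsilon_0$ are written in
Cantor normal form, with the fundamental sequences
$(\gamma+\omega^{\beta+1})(x)=\gamma+\omega^\beta\cdot(x+1)$ and
$(\gamma+\omega^\lambda)(x)=\gamma+\omega^{\lambda(x)}$.  The
\emph{norm} $N\alpha$ is the largest coefficient that occurs in
$\alpha$, exponents included.  The Hardy functions are
\[ H^0(x)=x,\qquad H^{\alpha+1}(x)=H^\alpha(x+1),\qquad
   H^\lambda(x)=H^{\lambda(x)}(x), \]
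and $F_\alpha=H^{\omega^\alpha}$.  The class $\F\alpha$ consists of
the problems decidable in time $F_\alpha(p(n))$ for some $p$ of level
less than $\alpha$ in the extended Grzegorczyk hierarchy.  Thus
$\F\omega$ is the class of Ackermannian problems.  Our reductions are
many-one and elementary.  We need two facts.

\begin{fact}[{\cite[\S2.3.2]{SchH}}]\label{fc-minsky}
  For $\alpha\geq3$, it is $\F\alpha$-hard to decide whether a
  deterministic Minsky machine of size $m$ halts, under the promise
  that the sum of its counters never exceeds $F_\alpha(m)$.
\end{fact}

Fix $g(x)=x^2+x$, and let $L_\beta$ be defined like $H^{\omega^\beta}$
with $g(x)$ in place of $x+1$ in the successor clause.

\begin{fact}[{\cite[Theorem~3.3]{SchO}, \cite[\S\S4--5]{SchH}}]
  \label{fc-length}
  Let $\beta$ be $\omega^{k+1}$ or $\omega^\omega$.
  \begin{enumerate}
  \item If $n\geq N\beta$, every sequence
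    $\omega^\beta>\alpha_0>\alpha_1>\cdots$ with
    $N\alpha_i\leq g^i(n)$ for all $i$ has at most $L_\beta(n)$ terms
    $\alpha_i$.
  \item Let $p$ be primitive recursive.  If a problem can be solved on
    inputs of size $n$ by computing $L_\beta(p(n))$ and then working
    for a time elementary in this number, it is in $\F\beta$.
  \end{enumerate}
\end{fact}

\subsection{Multiset Models}\label{sub-model}
We shall prove unprovability with a simple phase semantics, in the
manner of~\cite{EW,Laf}.  Fix a set of \emph{tokens} and a nonempty
domain of individuals.  A set $X$ of finite multisets of tokens is
\emph{closed} if $w+t+t\in X$ implies $w+t\in X$, for all multisets
$w$ and tokens $t$.  A \emph{model} gives a closed set to each atom
with parameters from the domain.  This extends to all formul\ae\ by
\[ \sem{A\to B}=\{w\mid w+w'\in\sem B\text{ for all }w'\in\sem A\}, \]
with intersections for $\wedge$ and $\forall$.  All these sets are
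closed.  A formula is \emph{valid} in the model if its set contains
the empty multiset.

\begin{lemma}\label{lem-sound}
  Provable sentences are valid in every model.
\end{lemma}
\begin{proof}
  By induction on proofs, $A_1,\dots,A_n\vdash B$ implies
  $\sem{A_1}+\cdots+\sem{A_n}\subseteq\sem B$ under every assignment.
  Rule $(\op C)$ uses that $\sem B$ is closed, and the other rules are
  immediate.
\end{proof}

\section{Tree Machines}\label{sec-mach}
\subsection{Formal Definitions}
A \emph{tree machine} has finite sets of states and of \emph{places},
and a finite rooted tree of \emph{sorts}.  Its \emph{height} is the
height of that tree, counted in edges.  Its \emph{memory} is the tree
whose root $\epsilon$ has the root sort, also written $\epsilon$, and
where a node of sort $s$ has infinitely many children of each child
sort of $s$.  A \emph{token} $(a,\nu)$ consists of a place and a node.
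A configuration consists of a state, a node called the \emph{pointer},
and a finite multiset of tokens.

The machine has finitely many transitions $p\xrightarrow{\iota}q$.  An
\emph{instruction} $\iota$ consists of a sort, which the pointer $\nu$
must have, and one of the following operations:
\begin{description}
\item[$\op{inc}\,a$] add a token $(a,\nu)$;
\item[$\op{dec}\,a$] remove a token $(a,\nu)$, which must be present;
\item[$\op{down}\,s$] move the pointer to any child of $\nu$ of sort
  $s$;
\item[$\op{up}$] move the pointer to the parent of $\nu$;
\item[$\op{erase}$] remove all the tokens on $\nu$ and its
  descendants, and move the pointer to the parent of $\nu$.
\end{description}
A machine \emph{with resets} may also execute $\op{reset}\,C$ at the
root, for a set $C$ of places.  This removes all the tokens $(a,\mu)$
with $a\in C$.  A machine \emph{accepts} if it can reach its final
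state $q_f$ from its initial state $q_0$, starting at the root with no
tokens.

\subsection{Freshness}
Tree-shaped memories were used for intuitionistic positive
quantification in~\cite{SUW}.  Tree machines also resemble nested
counter systems~\cite{DT,BS}, for which coverability is
$\F{\varepsilon_0}$-complete.  Those systems, however, can create a
fresh child.  A tree machine can check that a child is in use, by
finding a token there, but it cannot check that a child is unused.
Data nets without fresh names present a similar obstacle; see~\cite{LT}
for an Ackermannian lower bound in that setting.

\section{Upper Bound}\label{sec-up}
We work in $\RQA$ throughout this section.  We first bound the length
of bad sequences of trees (Section~\ref{sub-trees}), and then show
that a provable tame sentence has a proof whose branches are such
sequences (Section~\ref{sub-proofs}).

\subsection{Surjective Homomorphisms}\label{sub-trees}
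Consider finite unordered trees whose leaves carry labels from a fixed
finite set, and write $|t|$ for the number of nodes of $t$.  A
\emph{homomorphism} preserves the root, the child relation, and the
labels of leaves.  We write $s\preceq t$ if there is a surjective
homomorphism from $t$ to $s$; orders of this kind are studied for
graphs in~\cite{HR}.  A sequence $t_0,t_1,\dots$ is \emph{bad} if
$t_i\not\preceq t_j$ whenever $i<j$.

The \emph{type} of a leaf is its label, and the type of any other tree
is the set of types of its immediate subtrees.  A type determines the
height of its trees.  Let $T$ be the number of types of height at most
$k+1$; it is a primitive-recursive function of $k$ and the number of
labels.

\begin{proposition}\label{prop-bad}
  Let $n\geq\max(T,k+2)$.  A bad sequence of trees of height at most
  $k+1$ with $|t_i|\leq g^i(n)$ has length at most $L_\beta(n)$, both
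  for $\beta=\omega^{k+1}$ and for $\beta=\omega^\omega$.
\end{proposition}

The proof follows the residuation method of~\cite{SS}.  It rests on
the observation that sufficiently many trees of a given type can be
merged into any tree of that type.

\begin{claim}\label{cl-type}
  If $s$ and $t$ have the same type and $v$ is a node of $s$, some
  homomorphism from $t$ to $s$ has $v$ in its image.
\end{claim}
\begin{proof}
  By induction on the height.  Map each immediate subtree of $t$ to an
  immediate subtree of $s$ of the same type.  If $v$ lies in the
  immediate subtree $s'$, then some immediate subtree of $t$ has the
  type of $s'$, and we map this one to $s'$ so as to reach $v$.
\end{proof}

A \emph{template} is a tree in which some non-root leaves are
\emph{holes}, each labelled by a type.  A tree \emph{matches} the
template if it is obtained by replacing each hole of type $\sigma$
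with one or more sibling trees of type $\sigma$.  Let $\pi_\sigma$ be
the leaf $\sigma$ if $\sigma$ is a label, and otherwise a root with
one hole for each element of $\sigma$.  Every tree of type $\sigma$
matches $\pi_\sigma$.  An \emph{$l$-refinement} of a template replaces
one of its holes, of type $\sigma$ say, with $l\geq1$ sibling copies
of $\pi_\sigma$.

\begin{claim}\label{cl-refine}
  If $s$ and $t$ match $\pi$ and $s\not\preceq t$, then $t$ matches an
  $l$-refinement of $\pi$ with $l<|s|$.
\end{claim}
\begin{proof}
  Otherwise every hole is filled in $t$ by at least $|s|$ trees.  For
  each hole, assign a different one of these trees to each node of the
  trees that fill the hole in $s$.  By Claim~\ref{cl-type} we can map
  the assigned trees so as to reach their nodes, and map the others
  anywhere in the filling.  Together with the identity outside the
  holes, this shows $s\preceq t$.
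\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-bad}]
  We build finite multisets $\Pi_i$ of templates such that each $t_j$
  with $j\geq i$ matches a member of $\Pi_i$.  Let $\Pi_0$ consist of
  the $T$ templates $\pi_\sigma$.  To obtain $\Pi_{i+1}$, take a
  member of $\Pi_i$ matched by $t_i$ and replace it by all its
  $l$-refinements with $l<|t_i|$.  Claim~\ref{cl-refine} maintains the
  invariant.

  Give weight $\omega^j$ to a hole whose type has height $j$; here
  $j\leq k$.  Let $w(\pi)<\omega^{k+1}$ be the natural sum of the
  weights of the holes of $\pi$.  A refinement replaces a hole by
  lighter ones, so it decreases $w$.  Hence the natural sums
  \[ \alpha_i=\bigoplus_{\pi\in\Pi_i}\omega^{w(\pi)}
     <\omega^{\omega^{k+1}} \]
  decrease strictly.

  Let $p_i=|\Pi_i|$, and let $h_i$ be the greatest number of holes in
  a member of $\Pi_i$.  Then $p_0,h_0\leq T$, and
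  $p_{i+1}\leq p_i+h_i|t_i|$ and $h_{i+1}\leq h_i+T|t_i|$.  By
  induction $p_i,h_i\leq g^i(n)$.  Therefore
  $N\alpha_i\leq\max(p_i,h_i,k)\leq g^i(n)$, and
  Fact~\ref{fc-length}(1) applies.
\end{proof}

\subsection{From Proofs to Bad Sequences}\label{sub-proofs}
Fix a tame sentence $F$ of depth at most $k$.  A \emph{$k$-forest} for
a sequent is a rooted forest on its free variables, with at most $k$
nodes on each branch, such that the free variables of each formula lie
on one branch.  The next lemma is the scoping observation behind the
bracketing of Dowek and Jiang~\cite{DJ}.

\begin{lemma}\label{lem-forest}
  Every sequent in a proof of $\vdash F$ has a $k$-forest.
\end{lemma}
\begin{proof}
  Follow a branch of the proof upwards.  Every formula is an instance
  of a subformula occurrence of $F$, positive in the succedent and
  negative in the antecedent.  We maintain a forest on a superset of
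  the free variables such that, for each formula, the variables
  substituted for its enclosing positive quantifiers form a path from
  a root.

  At $(\forall_{\op R})$, attach the eigenvariable to the end of the
  path of the principal formula, or make it a root if that path is
  empty.  An existing node of the same name does not occur in the
  sequent, and is renamed first.  At $(\forall_{\op L})$, tameness
  makes the principal formula closed, with a quantifier-free body.
  Add the instantiating variable as a root unless it is already
  present; it is the only variable of the new formula and of its
  subformul\ae.  For a given sequent, finally drop the nodes that do
  not occur in it, keeping the ancestor relation.
\end{proof}

Let $|S|$ be the number of formula occurrences in a sequent $S$.  From
a $k$-forest for $S$ we build a tree $t(S)$.  Add a root above the
forest.  For each formula occurrence, add a leaf below its deepest
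free variable, or below the root if it is closed.  Label this leaf by
the side of the sequent and by the formula, with each free variable
replaced by its depth.  Then $t(S)$ has height at most $k+1$ and at
most $(k+2)|S|$ nodes, and there are at most $2|F|(k+1)^{|F|}$ labels.

The \emph{rank} $\rho(S)$ of a provable sequent is the least $r$ such
that some proof of $S$ has at most $r$ rules other than $(\op C)$ on
every branch.

\begin{lemma}\label{lem-rank}
  If $t(S)\preceq t(S')$, then $\rho(S)\leq\rho(S')$.
\end{lemma}
\begin{proof}
  A surjective homomorphism from $t(S')$ to $t(S)$ restricts to a
  substitution $\theta$ on variables.  It preserves depths and
  ancestors, so it sends the leaf of a formula $A$ to the leaf of an
  occurrence of $A\theta$ on the same side.  As it is surjective, $S$
  follows from $S'\theta$ by contractions.  Substitution preserves the
  shape of a proof, after renaming its eigenvariables, and
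  contractions do not count towards the rank.
\end{proof}

We also need a form of Curry's Lemma~\cite[\S13]{AB}.

\begin{lemma}\label{lem-curry}
  A provable sequent $S$ follows by contractions from the conclusion
  of a rule whose premises $S'$ satisfy $\rho(S')<\rho(S)$ and
  $|S'|\leq|S|+2$.
\end{lemma}
\begin{proof}
  Take the last rule other than $(\op C)$ in a proof of least rank.
  In the antecedent of each premise, contract every side formula until
  its multiplicity is at most its multiplicity $c$ in the antecedent
  of $S$.  Ranks do not increase, and the rule still applies: shared
  contexts stay equal and free variables are unchanged.  Since
  $\min(a,c)+\min(b,c)\geq\min(a+b,c)$, the new conclusion still
  contracts to $S$.
\end{proof}

\begin{theorem}\label{th-up}
  Provability of tame sentences in $\RQA$ is in \HAck.  For each fixed
  depth $k$ it is in $\F{\omega^{k+1}}$.
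\end{theorem}
\begin{proof}
  Suppose $F$ is provable, and apply Lemma~\ref{lem-curry} repeatedly,
  starting from $S_0=(\vdash F)$.  Along each branch of the resulting
  proof, the successive sequents $S_0,S_1,\dots$ supplied by the lemma
  have strictly decreasing ranks, and $|S_i|\leq2i+1$.  The trees
  $t(S_i)$ exist by Lemma~\ref{lem-forest} and form a bad sequence by
  Lemma~\ref{lem-rank}.  For $n=\max(T,k+2,|F|)$ we have
  $|t(S_i)|\leq(k+2)(2i+1)\leq g^i(n)$.  By
  Proposition~\ref{prop-bad} the sequence has length at most
  $L_\beta(n)$.  Up to renaming of variables, all proofs of this shape
  can be searched in time elementary in $L_\beta(n)$, and we conclude
  by Fact~\ref{fc-length}(2).
\end{proof}

\section{Lower Bound}\label{sec-low}
The main step of the lower bound concerns tree machines.

\begin{proposition}\label{prop-mach}
  Acceptance is $\F{\omega^{k+1}}$-hard for tree machines of height
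  $k+1$, and for tree machines with resets of height $k$.  It is
  \HAck-hard for tree machines of unrestricted height.
\end{proposition}

We use the scheme of Urquhart~\cite{Urq99}, Chambart and
Schnoebelen~\cite{CS}, and Schnoebelen~\cite{Sno}: weakly compute a
large budget, simulate a Minsky machine within it, and undo the
computation to check that nothing was lost.  Their errors are losses,
whereas a collision in a tree machine merges two stored values into a
possibly larger one.  Sections~\ref{sub-bag} and~\ref{sub-budget}
develop a way of computing that tolerates collisions, and
Section~\ref{sub-impl} implements it on tree machines.
Section~\ref{sub-enc} then encodes tree machines in $\RQ$.

\subsection{Bag Programs}\label{sub-bag}
\subsubsection{Nested Bags}
Let $X_0$ be a singleton, and let $X_{j+1}$ be the set of finite
multisets, or \emph{bags}, of elements of $X_j$.  Order $X_{j+1}$
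first by cardinality, and then lexicographically on
\emph{nondecreasing} enumerations.  Each $X_j$ is a well-order, and
$X_1$ is $\mathbb N$.  We use two properties.
\begin{enumerate}
\item[(O1)] Deleting elements of a bag, or replacing them by smaller
  ones, makes the bag smaller.
\item[(O2)] For bags of equal cardinality, $y<x$ if and only if
  $y=c+y'$ and $x=c+x'$ for some bag $c$ and nonempty bags $y',x'$
  with $\min y'<\min x'$.
\end{enumerate}
For (O1), compare cardinalities, and then enumerations position by
position.  For (O2), if $y<x$, let $c$ be the common prefix of the
enumerations.  Conversely, $x$ and $y$ agree below $\min y'$, and $y$
has more copies of that value.

Let $X_j^n$ be the finite set of elements of $X_j$ in which every bag,
at any depth, has at most $n$ elements.  It contains the least element
$\bot_j$ of $X_j$.  Write $\top_j^n$ for its greatest element; then
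$\top_{j+1}^n$ consists of $n$ copies of $\top_j^n$.

\subsubsection{Programs}
A \emph{bag program} has a nondeterministic finite control and
finitely many registers, initially empty.  A register of \emph{level}
$j$ holds an element of $X_j$.  For $x$ of level $j+1$ and $u$ of
level $j$, the instructions are:
\begin{description}
\item[$\op{clear}\,x$] empty $x$;
\item[$\op{get}(x,u)$] remove some element $a$ from $x$, and give $u$
  a value at most $a$;
\item[$\op{put}(u,x)$] either add to $x$ an element at most $u$, or
  replace an element of $x$ by an arbitrary one (a \emph{collision});
  then set $u$ to $\bot_j$.
\end{description}
A run is \emph{exact} if no value is lowered and no collision occurs.
Registers of level~$1$ are \emph{counters}, which $\op{put}$
increments and $\op{get}$ decrements.

The order was chosen to make the following true.
\begin{enumerate}
\item[(O3)] The bag of the values got from a register is at most its
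  initial content.  The final content of a cleared register is at most
  the bag of the values put into it.
\end{enumerate}
This follows from (O1) unless a collision occurs, and in that case the
cardinality is too small.  In particular, a loop of gets and puts
moves a value between registers without increasing it, and can do so
exactly.

\subsubsection{Procedures}
Fix a global counter $\op n$.  In the next lemma, $n$ and $n'$ are its
values before and after a call, and $y,y'$ are the results.

\begin{lemma}\label{lem-proc}
  For each level $j$ there are procedures with the following
  properties.  Every completed call satisfies $n'\leq n$ and the
  guarantee in the middle column.  The behaviour in the last column is
  realised by an exact run with $n'=n$.
  \begin{center}\upshape\small
  \renewcommand{\arraystretch}{1.25}
  \begin{tabular}{l|p{4.6cm}|p{4.8cm}}
    & guarantee & possible behaviour\\\hline
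    $\op{any}$ & none & return any given element\\
    $\op{copy}(x)$ & $y,y'\leq x$ & $y=y'=x$\\
    $\op{lower}(x)$ & $y<x$ & return any given $y<x$\\
    $\op{meet}(x,x')$ & $y\leq\min(x,x')$ & $y=\min(x,x')$\\
    $\op{trunc}(x)$ & $y\leq z\leq x$ for some $z\in X_j^n$
      & $y=x$, if $x\in X_j^n$\\
    $\op{full}(x)$ & $\top_j^{n'}\leq x$
      & terminate, if $x=\top_j^n$\\
    $\op{succ}(x)$ & $z<y$ implies $z\leq x$, for all $z\in X_j^{n'}$
      & $y$ is the successor of $x$ in $X_j^n$, if
        $x\in X_j^n\setminus\{\top_j^n\}$
  \end{tabular}
  \end{center}
\end{lemma}
\begin{proof}
  By induction on $j$.  At level $0$, $\op{lower}$ and $\op{succ}$
  block, and the other procedures do nothing.

  At level $j+1$, calls are inlined, and local and result registers
  are cleared on entry.  Below, `get' reads from the argument, `put'
  writes to the result, and `repeat' iterates any number of times.  A
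  value needed twice is duplicated with $\op{copy}$.
  \begin{description}
  \item[$\op{any}$] repeat \{put $\op{any}$\}.
  \item[$\op{copy}$] repeat \{get $a$; put a copy of $a$ in each
    result\}.
  \item[$\op{lower}$] get $a$, and do one of the following.
    \begin{enumerate}
    \item[(i)] repeat \{get $b$; put $\op{any}$\}.
    \item[(ii)] repeat \{get $b$; either put $b$, or
      \{$a:=\op{meet}(a,b)$; put $\op{any}$\}\}; put $\op{lower}(a)$.
    \end{enumerate}
  \item[$\op{meet}$] optionally apply $\op{lower}$ to one argument;
    repeat \{get $a$ from $x$; get $a'$ from $x'$; put
    $\op{meet}(a,a')$\}.
  \item[$\op{trunc}$] copy $\op n$ into a counter $c$; repeat
    \{decrement $c$; get $a$; put $\op{trunc}(a)$\}.
  \item[$\op{full}$] repeat \{get $a$; $\op{full}(a)$; increment
    $c$\}; $\op n:=\op{meet}(\op n,c)$.
  \item[$\op{succ}$] do one of the following.
    \begin{enumerate}
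    \item[(i)] put $\bot_j$; repeat \{get $b$; $\op{full}(b)$; put
      $\bot_j$\}.
    \item[(ii)] get $a$; $s:=\op{succ}(a)$; put $s$; repeat \{get $b$;
      either put $\op{meet}(a,b)$, or \{$\op{full}(b)$; put $s$\}\}.
    \end{enumerate}
  \end{description}
  Each guarantee survives raising the arguments and lowering the
  results.  Losses in moves and copies are therefore harmless.  By
  (O3), we may also assume that an argument is exactly the bag of
  values got from it, and that a result is exactly the bag of values
  put.

  The claims for $\op{any}$, $\op{copy}$, and $\op{trunc}$ now follow
  from the induction hypothesis and (O1).  In $\op{lower}$, case~(i)
  yields the bags of smaller cardinality.  Case~(ii) replaces a
  nonempty part of $x$ by equally many elements, one of which is
  smaller than all the replaced ones.  By (O2) it yields exactly the
  smaller bags of equal cardinality.  The guarantee of $\op{meet}$
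  follows from (O1); to realise the minimum, first lower the larger
  argument to the smaller one, and then pair equal elements.  After
  $\op{full}$, the bag $x$ is known to have had at least $n'$ elements
  that are at least $\top_j^{n'}$, whence $\top_{j+1}^{n'}\leq x$.  On
  $\top_{j+1}^n$, reading all the elements leaves $\op n$ unchanged.

  It remains to treat $\op{succ}$.  Write $\top=\top_j^{n'}$, and let
  $z\in X_{j+1}^{n'}$ with $z<y$.  In case~(i), $x$ has some number
  $r$ of elements, all at least $\top$, and $y$ is the least bag of
  cardinality $r+1$.  So $z$ has at most $r$ elements, all at most
  $\top$, and $z\leq x$.

  In case~(ii), $x$ consists of $a$, of values $b_1,\dots,b_p$ passed
  to $\op{meet}$, and of $r$ values that are at least $\top$.  By
  lowering $x$ and raising $y$, we may assume that
  $b_1\leq\cdots\leq b_p\leq a\leq s$ and that $y$ consists of
  $b_1,\dots,b_p$ and $r+1$ copies of $s$.  Elements of $X_j^{n'}$
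  below $s$ are still at most $a$.  If $z$ has fewer elements than
  $y$, then $z<x$.  Otherwise let $i$ be the first position where the
  enumerations of $z$ and $y$ differ.  The enumeration of $z$ is
  nondecreasing, so $i\leq p+1$.  Remove $b_1,\dots,b_{i-1}$ from both
  $z$ and $x$.  The remaining elements of $z$ lie between $z_i$ and
  $\top$, and there are three cases.
  \begin{itemize}
  \item If $i=p+1$, then $z_i<s$, so $z_i\leq a$ and (O1) gives
    $z\leq x$.
  \item If $i\leq p$ and $z_i=\top$, all the remaining elements of $x$
    are at least $\top$, and (O1) gives $z\leq x$.
  \item If $i\leq p$ and $z_i<\top$, then $z_i$ is below all the
    remaining elements of $x$, and (O2) gives $z<x$.
  \end{itemize}

  Finally let $x\in X_{j+1}^n\setminus\{\top_{j+1}^n\}$.  If all its
  elements equal $\top_j^n$, use case~(i).  Otherwise use case~(ii),
  with $a$ the largest element below $\top_j^n$, and with $\op{full}$
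  applied to the copies of $\top_j^n$.  In both cases an exact run
  with $n'=n$ returns an element of $X_{j+1}^n$ above $x$.  By the
  guarantee just proved, it is the successor of $x$.
\end{proof}

\subsection{From Minsky Machines to Bag Programs}\label{sub-budget}
Fix $k$ and write $X=X_{k+2}$.  In the spirit of the norm-based
hierarchies of~\cite{BCW}, define a \emph{potential} by well-founded
recursion on $x\in X$:
\[ \Phi(x,n)=\max\bigl(\{n\}\cup
   \{\Phi(z,2n)\mid z\in X^n,\ z<x\}\bigr). \]
It is monotone in $x$ by definition, and monotone in $n$ by induction
on $x$.  Note that $x$ itself need not lie in $X^n$; this matters
because collisions can create very large elements.  The following
estimate is proved in Appendix~\ref{app-ord}.

\begin{lemma}\label{lem-large}
  From $k$ and $m$ one can compute, in elementary time, a number $n_0$
  and a bag $x_0\in X^{n_0}$ with $m+2$ elements such that
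  $\Phi(x_0,n_0)\geq F_{\omega^{k+1}}(m)$.
\end{lemma}

Let $\mathcal M$ be a Minsky machine of size $m$ as in
Fact~\ref{fc-minsky} for $\alpha=\omega^{k+1}$, and make it empty its
counters before halting.  Put $B=\Phi(x_0,n_0)$ and consider this
program:
\begin{enumerate}
\item Build $x_0$ in $x$ and $n_0$ in $\op n$ by a fixed sequence of
  puts.
\item Repeat \{$x:=\op{trunc}(\op{lower}(x))$; double $\op n$\}.
\item Run $\mathcal M$ until it halts.  Pair every increment with a
  decrement of $\op n$, and every decrement with an increment of
  $\op n$.  Replace every zero test by clearing the counter.
\item Clear $x$; repeat \{halve $\op n$; $x:=\op{succ}(x)$\}.
\item Undo step~(1) by the corresponding sequence of gets.
\end{enumerate}
Doubling and halving are the usual transfer loops: they return at most
the intended value, and can return it exactly.  By (O1), step~(5) can
be completed only if $x\geq x_0$ and $\op n\geq n_0$.

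\begin{claim}\label{cl-prog}
  If the program has a complete run, then $\mathcal M$ halts.  If
  $\mathcal M$ halts, the program has an exact complete run in which
  registers of level $k+2$ never hold more than $m+2$ elements.
\end{claim}
\begin{proof}
  Suppose that one iteration of a loop leads from $(x,n)$ to $(y,n')$.
  In step~(2), we have $n'\leq2n$ and $y\leq z<x$ for some $z\in X^n$,
  so $\Phi(y,n')\leq\Phi(z,2n)\leq\Phi(x,n)$.  In step~(4), we have
  $2n'\leq n$, and every $z\in X^{n'}$ below $y$ satisfies $z\leq x$
  and thus $\Phi(z,2n')\leq\Phi(x,n)$.  Again
  $\Phi(y,n')\leq\Phi(x,n)$.

  In a complete run, step~(3) therefore starts with $\op n\leq B$.
  Step~(4) ends with potential at least $B$, so it starts with
  $\op n=\Phi(\emptyset,\op n)\geq B$.  During step~(3), the sum of
  $\op n$ and the counters of $\mathcal M$ never increases from one
  simulated instruction to the next.  It decreases at every collision
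  and at every wrong zero test.  Hence the simulation is faithful, and
  $\mathcal M$ halts.

  Conversely, in step~(2) always replace $x$ by its predecessor in
  $X^n$, until $x$ is empty.  This keeps $x\in X^n$, and by
  monotonicity it preserves $\Phi$.  It thus ends with $\op n=B$,
  which is enough to run $\mathcal M$ and is restored when
  $\mathcal M$ halts.  Step~(4) can then retrace step~(2) back to
  $(x_0,n_0)$.  All the values of level $k+2$ in this run are at most
  $x_0$.
\end{proof}

\subsection{From Bag Programs to Tree Machines}\label{sub-impl}
A register $x$ of level $j$, with $1\leq j\leq k+1$, receives its own
chain of $j$ sorts below the root sort.  We give their nodes the
levels $j,\dots,1$ from top to bottom.  It also receives three places
$\op{cur}_x$, $\op{live}_x$, and $\op{unit}_x$.  A node is \emph{live}
if it has a $\op{live}_x$ token.  The \emph{value} of a node of
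level~$1$ is its number of $\op{unit}_x$ tokens, and the value of a
higher node is the bag of values of its live children.

There is a single $\op{cur}_x$ token, the \emph{cursor} of $x$.  The
machine can return to it from the root by descending
nondeterministically and testing for the token.  It can therefore move
the cursors of different registers independently.  Between program
instructions, the cursor of $x$ rests on a node of level $j$, the
\emph{base} of $x$, whose value is the content of $x$.  At these
moments all the tokens of $x$ lie in the subtree of the base, and a
proper descendant of the base that is not live has no token in its
subtree.

Suppose that the cursors of two registers are on nodes $\mu$ and $\nu$
of level $i$.  The routine $\op{transfer}_1$ repeatedly removes a unit
from $\mu$ and adds one to $\nu$.  For $i>1$, the routine
$\op{transfer}_i$ repeats the following round:
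\begin{enumerate}
\item move the first cursor to a child of $\mu$, and remove a live
  token there;
\item move the second cursor to any child of $\nu$, and add a live
  token there;
\item run $\op{transfer}_{i-1}$;
\item erase the chosen child of $\mu$, and return the cursors to $\mu$
  and $\nu$.
\end{enumerate}
It changes only the subtrees of $\mu$ and $\nu$, and it preserves the
condition on nodes that are not live.

\begin{claim}\label{cl-transfer}
  Suppose that initially $\nu$ has no units and its proper descendants
  have no tokens.  Then the final value of $\nu$ is at most the
  initial value of $\mu$, and equality is possible.
\end{claim}
\begin{proof}
  This is clear for $i=1$.  For $i>1$, each round consumes a different
  live child of $\mu$.  If some child of $\nu$ is chosen twice, then
  $\nu$ ends with fewer live children than $\mu$ had, and its value is
  smaller.  Otherwise the induction hypothesis applies to every round,
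  and we conclude by (O1).  For equality, transfer all the live
  children exactly, to distinct targets.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-mach}]
  The machine starts by placing the cursors.  To clear $x$, it erases
  the base and puts the cursor on any node of the same sort; all these
  nodes now have empty subtrees.  On counters, $\op{get}$ and
  $\op{put}$ remove and add a unit.  On higher levels, $\op{get}(x,u)$
  clears $u$, transfers a live child of the base of $x$ to the base of
  $u$, and erases that child.  Likewise $\op{put}(u,x)$ makes some
  child of the base of $x$ live, transfers the base of $u$ to it, and
  clears $u$.  If that child was already live, the effect is a
  collision.

  A register of level $k+2$ is represented by $m+2$ registers of level
  $k+1$, one for each element.  The control state records which of
  them are occupied, and the machine blocks on overflow.

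  By Claim~\ref{cl-transfer}, every accepting run of the machine
  yields a complete run of the program, and every exact run without
  overflow can be simulated.  By Claim~\ref{cl-prog}, the machine
  accepts if and only if $\mathcal M$ halts.  It has height $k+1$.
  With resets, we use the memory root as the base of all registers and
  clear $x$ by $\op{reset}\,\{\op{live}_x,\op{unit}_x\}$, which gives
  height $k$.  The construction is elementary in $m+k$.  Since
  $F_{\omega^\omega}(m)=F_{\omega^{m+1}}(m)$, taking $k=m$ gives
  \HAck-hardness.
\end{proof}

\subsection{From Tree Machines to $\RQ$}\label{sub-enc}
\begin{proposition}\label{prop-enc}
  Acceptance by tree machines of height $k$ reduces to provability in
  $\RQ$ of positive sentences of depth $k$, uniformly in $k$.
\end{proposition}

Nodes will be eigenvariables, and each will come with its own
hypotheses, all of which have to be used.  We deal with this through a
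local version of the comprehensive runs of~\cite{SchR}.

\subsubsection{Wiping}
Add a new place $\star$.  For each non-root sort $s$, define a routine
$\op{wipe}_s$ that starts on a node of sort $s$:
\begin{enumerate}
\item for each place $a$, execute $\op{inc}\,a;\op{dec}\,a$;
\item execute
  $\op{inc}\,{\star};\op{up};\op{down}\,s;\op{dec}\,{\star}$;
\item for each child sort $s'$, execute $\op{down}\,s';\op{wipe}_{s'}$
  one or more times;
\item execute any number of decrements;
\item execute $\op{erase}$.
\end{enumerate}
Step~(2) must return to the node it left, so every completed execution
has the same effect as $\op{erase}$.  Replace every $\op{erase}$ of
the given machine by this routine.  From the old final state, let the
machine climb to the root, perform steps (1), (3), and~(4) there, and
enter a new final state $q_f$.  Acceptance is unchanged.

\subsubsection{The Sentence}
Take a variable $x_s$ for each non-root sort, and a new symbol $@$ for
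the pointer.  When $a$ is a place or $@$, let $a_s$ be the atom
$a(x_s)$, or a nullary atom if $s=\epsilon$.  We also use nullary
atoms $q$ and $\op{ret}_q$ for each state, $\op{in}_\iota$ for each
instruction, and $\op{out}$.

Working upwards in the tree of sorts, let $\mathcal R_s$ list the
following formul\ae.  Here $a$ ranges over the places, $s'$ ranges
over the children of $s$, and $r$ is the parent of $s$; the two lines
that involve $r$ are omitted at the root.
\[
\begin{array}{l|l}
  \iota & \text{formula}\\\hline
  \op{inc}\,a\text{ at }s &
    (@_s\to\op{in}_\iota)\to @_s\to a_s\to\op{out}\\
  \op{dec}\,a\text{ at }s &
    (@_s\to a_s\to\op{in}_\iota)\to @_s\to\op{out}\\
  \op{down}\,s\text{ at }r &
    (@_r\to\op{in}_\iota)\to @_s\to\op{out}\\
  \op{up}\text{ at }s &
    (@_s\to\op{in}_\iota)\to @_r\to\op{out}\\
  \op{erase}\text{ at }s' &
    \bigl(\forall x_{s'}(\mathcal R_{s'}\to @_{s'}\to\op{in}_\iota)
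    \bigr)\to @_s\to\op{out}
\end{array}
\]
For a node $\nu$ of sort $s$, let $\mathcal R[\nu]$ be $\mathcal R_s$
with $\nu$ substituted for $x_s$ and the parent of $\nu$ for $x_r$.
Let $\mathcal C$ list, without repetitions, the formula
$@_\epsilon\to q_0$ and, for each transition
$p\xrightarrow{\iota}q$, the formul\ae
\[ p\to\op{ret}_q\to\op{in}_\iota\qquad\text{and}\qquad
   (\op{ret}_q\to\op{out})\to q. \]
Let $\mathcal D$ list $A\to q_f\to q_f$ for each quantifier-free $A$
in $\mathcal C$ or $\mathcal R_\epsilon$.  The sentence
\[ F=\mathcal C\to\mathcal R_\epsilon\to\mathcal D\to
     @_\epsilon\to q_f \]
is positive and has depth $k$.  The \emph{marking} of a configuration
is its multiset of tokens plus a token $(@,\nu)$ for the pointer
$\nu$.  Proposition~\ref{prop-enc} follows from the next two claims.

\begin{claim}[Completeness]\label{cl-compl}
  If the machine accepts, then $F$ is provable.
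\end{claim}
\begin{proof}
  Call a node \emph{open} if it has been visited since it was last
  erased, the root being always open.  Choose an accepting run in
  which step~(3) of wiping always visits all the open children, and
  step~(4) always empties the current node.  In this run, tokens lie
  on open nodes only, and the parent of an open node is open.

  Regard nodes as variables and tokens as atoms.  For each successive
  configuration, with state $p$ and marking $M$, we derive
  $\Delta,M\vdash p$.  Here $\Delta$ contains one copy of each formula
  of $\mathcal C$ used so far, and, for each open $\nu$, one copy of
  each formula of $\mathcal R[\nu]$ used since $\nu$ was opened.  We
  start from $@_\epsilon\to q_0,@_\epsilon\vdash q_0$.

  Consider a transition $p\xrightarrow{\iota}q$ other than an erasure.
  The formula for $\iota$ has the shape
  $(U\to\op{in}_\iota)\to V\to\op{out}$, and the new marking is
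  $M'=M-U+V$.  With $(\to_{\op L})$ and $(\to_{\op R})$ we derive in
  turn
  \[ \Delta_1,M,\op{ret}_q\vdash\op{in}_\iota,\qquad
     \Delta_2,M',\op{ret}_q\vdash\op{out},\qquad
     \Delta_3,M'\vdash q. \]
  Each stage adds one hypothesis, which we contract if it is already
  present.

  For an erasure at $\nu$, only the middle stage differs.  Steps
  (1)--(3) of wiping have used every formula of $\mathcal R[\nu]$.
  Moreover $\nu$ has no open child, and carries no token other than
  the pointer.  After $(\to_{\op R})$ has moved $@(\nu)$ and
  $\mathcal R[\nu]$ to the succedent, $\nu$ is therefore no longer
  free in the antecedent.  Apply $(\forall_{\op R})$, and then
  $(\to_{\op L})$ with the erasure formula of the parent of $\nu$.

  The run ends with $\Delta,@_\epsilon\vdash q_f$, where $\Delta$ is
  contained in $\mathcal C,\mathcal R_\epsilon$ and includes all the
  quantified members of $\mathcal R_\epsilon$.  From any
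  $\Gamma\vdash q_f$ we can derive
  $\Gamma,A,A\to q_f\to q_f\vdash q_f$.  Do so for each member of
  $\mathcal D$, contract, and apply $(\to_{\op R})$.
\end{proof}

\begin{claim}[Soundness]\label{cl-sound}
  If the machine does not accept, then $F$ is not provable.
\end{claim}
\begin{proof}
  We build a model whose domain is the memory.  Its tokens are those
  of markings, together with the symbols $\op{ret}_q$.  The atoms
  $a(\nu)$, $a_\epsilon$, and $\op{ret}_q$ are interpreted by the
  singleton of the corresponding token.  Let $\mathit{Reach}(q)$ be
  the set of markings of reachable configurations in state $q$, and
  let $\downarrow$ denote closure under submultisets.  Put
  \begin{align*}
    \sem q&={\downarrow}\mathit{Reach}(q),\\
    \sem{\op{in}_\iota}&={\downarrow}\{M+\op{ret}_q\mid
      p\xrightarrow{\iota}q,\ M\in\mathit{Reach}(p)\},\\
    \sem{\op{out}}&={\downarrow}\{M+\op{ret}_q\mid
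      q\text{ a state},\ M\in\mathit{Reach}(q)\}.
  \end{align*}
  The formul\ae\ of $\mathcal C$ are valid, since markings contain no
  token $\op{ret}_q$.  Those of $\mathcal D$ are valid because
  $\sem{q_f}$ is empty.

  We show that the formul\ae\ of $\mathcal R[\nu]$ are valid, by
  induction from the deepest sorts.  Consider
  $(U\to\op{in}_\iota)\to V\to\op{out}$, and suppose
  $w+U\leq M+\op{ret}_q$ with $p\xrightarrow{\iota}q$ and
  $M\in\mathit{Reach}(p)$.  The pointer token in $U$ is the only one
  in $M$.  So the transition can fire and produce $M-U+V$, whence
  $w+V\in\sem{\op{out}}$.

  For an erasure formula, let $w$ belong to the set of its quantified
  antecedent.  Choose a child $\nu'$ of $\nu$, of sort $s'$, whose
  subtree carries no token of $w$.  The formul\ae\ of
  $\mathcal R[\nu']$ are valid, so $w+(@,\nu')\leq M+\op{ret}_q$ with
  $M$ and $q$ as before.  Erasing $\nu'$ from $M$ leaves $w$ intact,
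  so $w+(@,\nu)\in\sem{\op{out}}$.

  If $F$ were valid, then $(@,\epsilon)$ would belong to the empty set
  $\sem{q_f}$.  We conclude by Lemma~\ref{lem-sound}.
\end{proof}

Every subformula of $F$ has its free variables among $x_s$ and $x_r$,
for some sort $s$ with parent $r$.  Two variable names therefore
suffice.  Theorem~\ref{th-up} and Propositions~\ref{prop-mach}
and~\ref{prop-enc} now give the main result.

\begin{theorem}\label{th-low}
  Provability of positive sentences in $\RQ$ is \HAck-complete, even
  with two variables and predicates of arity at most one.  At each
  fixed depth $k\geq1$ it is $\F{\omega^k}$-hard.
\end{theorem}

\section{Extensions}\label{sec-ext}
\subsection{Adding Conjunction}
Conjunction closes the gap between the bounds at fixed depth.

\begin{theorem}\label{th-conj}
  For every $k\geq0$, provability of positive sentences of depth at
  most $k$ in $\RQA$ is $\F{\omega^{k+1}}$-complete.
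\end{theorem}
\begin{proof}
  By Theorem~\ref{th-up} and Proposition~\ref{prop-mach}, it suffices
  to extend Proposition~\ref{prop-enc} to machines with resets.  As
  in~\cite{Urq99}, an additive side branch checks for emptiness.

  Before each $\op{reset}\,C$, allow the machine an excursion from the
  root back to the root, during which it may decrement places of $C$.
  This does not change acceptance.  For each such instruction $\iota$,
  take a new nullary atom $z_C$ and add
  \begin{itemize}
  \item $(@_\epsilon\to(\op{in}_\iota\wedge z_C))\to
    @_\epsilon\to\op{out}$ to $\mathcal R_\epsilon$;
  \item $z_C\to a_s\to z_C$ to $\mathcal R_s$, for each sort $s$ and
    place $a\notin C$;
  \item $@_\epsilon\to\op{ret}_q\to z_C$ to $\mathcal C$, for each
    state $q$.
  \end{itemize}
  Let $J$ be the conjunction of the formul\ae\ $p\to p$ over all
  nullary atoms $p$.  Replace every member $A$ of $\mathcal C$ and of
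  each $\mathcal R_s$ by $A\wedge J$, and omit $\mathcal D$.  A
  hypothesis $A\wedge J$ can be used as $A$.  It can also be added to
  any provable sequent whose succedent is a nullary atom.

  For completeness, choose a run whose excursions leave the resets
  nothing to remove.  At a reset, enlarge $\Delta_1$ so that it
  contains $\mathcal C$ and $\mathcal R[\nu]$ for every open $\nu$.
  The marking $M$ has no token on a place of $C$, so the new
  formul\ae\ prove $\Delta_1,M,\op{ret}_q\vdash z_C$.  Apply
  $(\wedge_{\op R})$ and continue as in Claim~\ref{cl-compl}.

  For soundness, let $\sem{z_C}$ consist of the multisets with no
  token on a place of $C$.  A reset leaves such a submultiset intact,
  so the new formul\ae\ are valid in the model of
  Claim~\ref{cl-sound}.  So is $J$.
\end{proof}

\subsection{Adding Further Connectives}
Section~\ref{sec-up} uses only the subformula property, closure of
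proofs under substitution, and the contraction of side formul\ae\ in
Lemma~\ref{lem-curry}.  It therefore applies unchanged to the cut-free
first-order calculi for $\mathbf{FL_{ec}}$ and for intuitionistic
contractive linear logic (see~\cite{KO,LS}), if existential
quantifiers are counted with the opposite sign.  By the subformula
property these calculi are conservative over $\RQA$.  Their positive
fragments are thus \HAck-complete, and $\F{\omega^{k+1}}$-complete at
depth $k$.

\subsection{Propositional Quantifiers}
Let the quantifier rules bind propositional variables instead, with
$(\forall_{\op L})$ substituting an arbitrary formula.  Through
normalisation, provability is then type inhabitation for the
$\lambda I$-terms of System~F.  Call a type \emph{positive} if all its
quantifiers are.

\begin{theorem}\label{th-poly}
  Inhabitation of positive types in the polymorphic
  $\lambda I$-calculus is \HAck-complete.
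\end{theorem}
\begin{proof}
  A proof of a positive formula never uses $(\forall_{\op L})$.  As
  in~\cite{DJ}, we may thus read each bound variable $p$ as an
  individual variable and each atom $p$ as $P(p)$, without changing
  provability.  Theorem~\ref{th-up} gives the upper bound.

  For the lower bound, read the atoms $a_s$ of Section~\ref{sub-enc}
  as propositional variables, and replace $\forall x_s$ by quantifiers
  over all the $a_s$ of sort $s$.  The proof of Claim~\ref{cl-compl}
  is unchanged.  Lemma~\ref{lem-sound} still holds when quantifiers
  range over closed sets, and the proof of Claim~\ref{cl-sound} then
  instantiates them by the singletons belonging to $\nu'$.
\end{proof}

\subsection{Adding Negative Quantifiers}
Tame sentences turn out to form a maximal decidable class of patterns.

\begin{theorem}\label{th-class}
  Let $W$ be a set of nonempty words over $\{+,-\}$ that is closed
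  under nonempty subwords.  Provability in $\RQ$ of the sentences
  whose patterns lie in $W$ is
  \begin{enumerate}
  \item \textsc{2-ExpTime}-complete if $W\subseteq-^*$;
  \item decidable if $+\in W\subseteq+^*\cup\{-\}$; more precisely, it
    is \HAck-complete if $W$ is infinite, and it is
    $\F{\omega^k}$-hard and in $\F{\omega^{k+1}}$ if the longest word
    of $W$ has length $k$;
  \item undecidable in all other cases, even with two variables and
    predicates of arity at most one.
  \end{enumerate}
  Provability is already undecidable for sentences with a single
  negative quantifier occurrence.
\end{theorem}
\begin{proof}
  In case~(1), erasing all quantifiers and arguments turns a proof
  into a proof in $\Rel$.  Conversely, a proof of the erased formula
  with atomic axioms lifts back, by instantiating every quantifier
  with one fixed variable.  So the result of~\cite{SchR} applies.
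  Case~(2) follows from Theorems~\ref{th-up} and~\ref{th-low}.

  In the remaining cases, $W$ contains $+$ and a word of length at
  least two in which $-$ occurs.  Hence it contains ${-}{+}$, or
  ${+}{-}$, or both $+$ and ${-}{-}$.  Appendix~\ref{app-undec} proves
  undecidability in these three cases, using one negative quantifier
  in the first two.
\end{proof}

\section{Concluding Remarks}
Mints' decidability theorem survives the removal of weakening, at a
cost beyond every multiply-recursive bound.  Two questions remain.
\begin{itemize}
\item Without conjunction, our bounds at a fixed depth $k\geq1$ are
  $\F{\omega^k}$ and $\F{\omega^{k+1}}$.  The reduction spends one
  level of quantifiers on clearing registers, and we do not know
  whether this is necessary.
\item Lemma~\ref{lem-rank} depends on the freedom to identify
  eigenvariables.  Does a quantifier that guarantees distinct names
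  raise the complexity to the level $\F{\varepsilon_0}$ of nested
  counter systems?
\end{itemize}

\appendix
\section{Ordinals as Nested Bags}\label{app-ord}
This appendix proves Lemma~\ref{lem-large}.

\begin{claim}\label{cl-embed}
  For each $j\geq1$ there is a strictly increasing map $e_j$ from
  $\omega^{\omega^{j-1}}$ to $X_j$ such that $e_j(\alpha)\in X_j^n$
  whenever $n\geq(N\alpha+1)^{2^{j-1}}$.
\end{claim}
\begin{proof}
  Let $e_1$ be the identity.  For the induction step put
  $\gamma=\omega^{\omega^{j-1}}$.  Write
  $\alpha<\gamma^\omega=\omega^{\omega^j}$ in base $\gamma$ as
  $\gamma^{l-1}\delta_1+\cdots+\gamma\delta_{l-1}+\delta_l$, where
  $\delta_1>0$ and all $\delta_i<\gamma$; take $l=0$ for $\alpha=0$.
  Let $e_{j+1}(\alpha)$ be the bag
  \[ \{e_j(\delta_1),\ e_j(\delta_1+\delta_2),\ \dots,\
       e_j(\delta_1+\cdots+\delta_l)\}. \]
  The partial sums are below $\gamma$ and nondecreasing.  Ordinals
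  compare first by $l$ and then lexicographically by digits, and
  ordinal addition is strictly increasing in its right argument.  So
  $e_{j+1}$ is strictly increasing.  Moreover $l\leq N\alpha+1$ and
  $N\delta_i\leq N\alpha$.  Every partial sum $\sigma$ thus satisfies
  $N\sigma+1\leq(N\alpha+1)^2$, and the bound follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-large}]
  Let $\alpha_0=\omega^{\omega^k\cdot(m+1)}$, so that
  $H^{\alpha_0}(m)=F_{\omega^{k+1}}(m)$.  Put $e=e_{k+2}$ and
  $x_0=e(\alpha_0)$; this bag has $m+2$ elements.  Evaluate
  $H^{\alpha_0}(m)$ by the steps $(\alpha+1,x)\mapsto(\alpha,x+1)$ and
  $(\lambda,x)\mapsto(\lambda(x),x)$.  We obtain ordinals
  $\alpha_0>\alpha_1>\cdots>\alpha_\ell=0$ with
  $m+\ell\geq F_{\omega^{k+1}}(m)$.  Since
  $N(\lambda(x))\leq\max(N\lambda,x+1)$, we have
  $N\alpha_t\leq m+k+t+1$.

  Let $c=m+k+3$, $d=2^{k+1}$, and $n_0=(2cd)^d$.  From
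  $c+t\leq c(t+1)\leq2cd\cdot2^{t/d}$ we get $(c+t)^d\leq2^tn_0$.  By
  Claim~\ref{cl-embed}, $x_0\in X^{n_0}$ and
  $e(\alpha_{t+1})\in X^{2^tn_0}$ for all $t<\ell$.  Hence
  $\Phi(e(\alpha_t),2^tn_0)\geq\Phi(e(\alpha_{t+1}),2^{t+1}n_0)$, and
  therefore $\Phi(x_0,n_0)\geq2^\ell n_0\geq m+\ell$.
\end{proof}

\section{Undecidable Patterns}\label{app-undec}
This appendix completes the proof of Theorem~\ref{th-class}.  The
usual coding of a Turing machine gives a finite set of rewriting rules
$ab\Rightarrow cd$, over an alphabet with distinguished letters $s$,
$\square$, and $f$, with two properties.  If the machine halts, then
$s\square^n\Rightarrow^*f^{n+1}$ for some $n\geq1$.  Otherwise no word
containing $f$ can be derived from any $s\square^n$.

\subsection{The Sentences}
We use a unary predicate for each letter, two further unary predicates
$I$ and $P$, and nullary atoms $\op g$ and $\op h$.  The list
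$\mathcal E(x,y)$ describes a tape cell $x$ with left neighbour $y$.
It contains
\begin{gather*}
  I(y)\to\square(x)\to I(x),\qquad I(x)\to\op h,\\
  (a(y)\to b(x)\to\op h)\to c(y)\to d(x)\to\op h
  \quad\text{for each rule }ab\Rightarrow cd,
\end{gather*}
and also $A\to\op g\to\op g$ for each of these formul\ae\ $A$.  Put
\begin{align*}
  B(x,y)&=\mathcal E(x,y)\to f(x)\to\op g,\\
  C(x)&=(s(x)\to I(x))\to((f(x)\to\op h)\to\op g)\to\op g.
\end{align*}
The sentence is $F=\mathcal G\to((\forall x\,C(x))\to\op g)\to\op g$,
where the list $\mathcal G$ depends on the available patterns:
\[
\begin{array}{l|l}
  {-}{+}&\forall y\bigl((\forall x\,B(x,y))\to\op g\bigr)\\[.3em]
  {+}{-}&\bigl(\forall x\bigl((\forall y(B(x,y)\to P(x)))\to
         P(x)\bigr)\bigr)\to\op g\\[.3em]
  +\text{ and }{-}{-}&(\forall x\,P(x))\to\op g,\quad
         \forall x\forall y(B(x,y)\to P(x))
\end{array}
\]

\subsection{Completeness}
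Suppose $s\square^n\Rightarrow^*f^{n+1}$, and take variables
$x_0,\dots,x_n$.  Below, $\Delta$ stands for a collection of
hypotheses from $C(x_0)$ and from the lists $\mathcal E(x_i,x_{i-1})$.
First derive
$\Delta,s(x_0),\square(x_1),\dots,\square(x_n)\vdash\op h$.  Then
follow the rewriting to reach $\Delta,f(x_0),\dots,f(x_n)\vdash\op h$,
and hence $\Delta,f(x_1),\dots,f(x_n)\vdash\op g$.  With the
formul\ae\ $A\to\op g\to\op g$ and contraction, arrange that $\Delta$
contains each of these hypotheses exactly once.

For $i=n,\dots,1$ in turn, $(\to_{\op R})$ gives a sequent
$\Gamma\vdash B(x_i,x_{i-1})$ with $x_i$ not free in $\Gamma$.  Each
of the three lists then yields $\Gamma,\mathcal G\vdash\op g$, with
$x_i$ as the eigenvariable and $x_{i-1}$ substituted for $y$.
Eliminate $x_0$ in the same way using $C$, and contract the copies of
$\mathcal G$.  This proves $F$.

\subsection{Soundness}
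Suppose that the machine does not halt.  We build a model with domain
$\mathbb N$.  Its tokens are the \emph{letter tokens} $(a,i)$, and the
\emph{links} $Z_i$ and $E_{i,j}$, which are said to belong to $i$.  A
multiset is \emph{clashing} if it contains two different links that
belong to the same $i$.

A \emph{tape} of a multiset $w$ is a sequence $i_0,\dots,i_n$ such
that $w$ contains $Z_{i_0}$ and every $E_{i_{l+1},i_l}$.  If $w$ is
not clashing, the cells of a tape are distinct.  Indeed, following the
links back from a repetition would give $i_0$ both a $Z$ link and an
$E$ link.  We say that $w$ \emph{spells} $a_0\cdots a_n$ on this tape
if its letter tokens are exactly $(a_0,i_0),\dots,(a_n,i_n)$.

Interpret $a(i)$ by the singleton of $(a,i)$, and $\op g$ by the set
of clashing multisets.  Let $\sem{I(i)}$ contain the clashing
multisets and those that spell some $s\square^n$ on a tape ending in
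$i$.  Let $\sem{\op h}$ contain the clashing multisets and those that
spell a word derivable from some $s\square^n$.  These sets are closed,
since contracting a link changes nothing and the letter tokens of a
non-clashing member are distinct.  Finally put
$\sem{P(i)}=\bigcup_j\sem{B(i,j)}$.

The multiset $E_{i,j}$ belongs to the set of every formula of
$\mathcal E(i,j)$.  Only the rewriting formul\ae\ need an argument.
Let $w+(a,j)+(b,i)\in\sem{\op h}$, and assume that $w+E_{i,j}$ is not
clashing.  Then $i$ lies on the tape and its only link is $E_{i,j}$,
so $j$ is the preceding cell.  The rule $ab\Rightarrow cd$ thus
applies at this position, and
$w+E_{i,j}+(c,j)+(d,i)\in\sem{\op h}$.

Consequently, if $w\in\sem{B(i,j)}$, then adding $(f,i)$ and some
copies of $E_{i,j}$ makes $w$ clashing.  If $i$ does not occur in $w$,
then $w$ was clashing already.  Likewise, $Z_i$ belongs to the sets of
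both hypotheses of $C(i)$; for the second one, this is because no
derivable word contains $f$.  So a multiset in $\sem{C(i)}$ that does
not mention $i$ is clashing.

Every $B(i,j)\to P(i)$ is valid by definition.  Instantiating each
positive quantifier with an $i$ that does not occur in the multiset
under consideration, we see that $(\forall x\,C(x))\to\op g$ and all
the formul\ae\ in the three lists $\mathcal G$ are valid.  The empty
multiset is not clashing, so $F$ is not valid.  By
Lemma~\ref{lem-sound} it is not provable.\qed

\begin{thebibliography}{99}
\bibitem{AB} A.~R. Anderson and N.~D. Belnap.  \emph{Entailment: The
  Logic of Relevance and Necessity}, vol.~1.  Princeton University
  Press, 1975.
\bibitem{BS} A.~R. Balasubramanian and F.~Schmidt.  The complexity of
  nested reset counter systems.  arXiv:2605.14850, 2026.
\bibitem{BCW} W.~Buchholz, A.~Cicho\'n, and A.~Weiermann.  A uniform
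  approach to fundamental sequences and hierarchies.  \emph{Math.
  Logic Quart.} 40, 1994.
\bibitem{CS} P.~Chambart and Ph.~Schnoebelen.  The ordinal recursive
  complexity of lossy channel systems.  In \emph{LICS}, 2008.
\bibitem{DT} N.~Decker and D.~Thoma.  On freeze LTL with ordered
  attributes.  In \emph{FoSSaCS}, 2016.  arXiv:1504.06355.
\bibitem{DJ} G.~Dowek and Y.~Jiang.  Eigenvariables, bracketing and
  the decidability of positive minimal predicate logic.
  \emph{Theoret. Comput. Sci.} 360, 2006.  arXiv:2305.08416.
\bibitem{EW} U.~Engberg and G.~Winskel.  Petri nets as models of
  linear logic.  In \emph{CAAP}, 1990.
\bibitem{HR} S.~Huczynska and N.~Ru\v{s}kuc.  On well quasi-order of
  graph classes under homomorphic image orderings.  arXiv:1611.01200,
  2016.
\bibitem{KO} E.~Kiriyama and H.~Ono.  The contraction rule and
  decision problems for logics without structural rules.  \emph{Studia
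  Logica} 50:299--319, 1991.
\bibitem{Kri} S.~A. Kripke.  The problem of entailment (abstract).
  \emph{J. Symb. Log.} 24:324, 1959.
\bibitem{Laf} Y.~Lafont.  The undecidability of second order linear
  logic without exponentials.  \emph{J. Symb. Log.} 61, 1996.
\bibitem{LS} R.~Lazi\'c and S.~Schmitz.  Nonelementary complexities
  for branching VASS, MELL, and extensions.  \emph{ACM Trans. Comput.
  Log.} 16(3), 2015.
\bibitem{LT} R.~Lazi\'c and P.~Totzke.  What makes Petri nets harder
  to verify: stack or data?  In \emph{Concurrency, Security, and
  Puzzles}, Springer, 2017.
\bibitem{Mey} R.~K. Meyer.  An undecidability result in the theory of
  relevant implication.  \emph{Z. Math. Logik Grundlagen Math.}
  14:255--262, 1968.
\bibitem{Min} G.~E. Mints.  Solvability of the problem of deducibility
  in LJ for a class of formulas not containing negative occurrences of
  quantifiers.  \emph{Proc. Steklov Inst. Math.} 98, 1968.
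\bibitem{SchO} S.~Schmitz.  Complexity bounds for ordinal-based
  termination.  In \emph{RP}, 2014.  arXiv:1407.5896.
\bibitem{SchH} S.~Schmitz.  Complexity hierarchies beyond Elementary.
  \emph{ACM Trans. Comput. Theory} 8(1), 2016.  arXiv:1312.5686.
\bibitem{SchR} S.~Schmitz.  Implicational relevance logic is
  2-ExpTime-complete.  \emph{J. Symb. Log.} 81(2), 2016.
\bibitem{SS} S.~Schmitz and Ph.~Schnoebelen.  Multiply-recursive upper
  bounds with Higman's Lemma.  In \emph{ICALP}, 2011.
\bibitem{Sno} Ph.~Schnoebelen.  Revisiting Ackermann-hardness for
  lossy counter machines and reset Petri nets.  In \emph{MFCS}, 2010.
\bibitem{SUW} A.~Schubert, P.~Urzyczyn, and
  D.~Walukiewicz-Chrz\c{a}szcz.  How hard is positive quantification?
  \emph{ACM Trans. Comput. Log.} 17(4), 2016.
\bibitem{SUZ} A.~Schubert, P.~Urzyczyn, and K.~Zdanowski.  On the
  Mints hierarchy in first-order intuitionistic logic.  \emph{Log.
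  Methods Comput. Sci.} 12(4), 2016.  arXiv:1610.02675.
\bibitem{Urq84} A.~Urquhart.  The undecidability of entailment and
  relevant implication.  \emph{J. Symb. Log.} 49:1059--1073, 1984.
\bibitem{Urq99} A.~Urquhart.  The complexity of decision procedures in
  relevance logic~II.  \emph{J. Symb. Log.} 64(4), 1999.
\end{thebibliography}
\end{document}
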